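\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm,geometry}
\usepackage{times}
\usepackage{tikz}
\usepackage{hyperref}

\def\R{\mathbb R}
\def\X{\mathcal X}
\def\Y{\mathcal Y}
\def\pa{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Existence Proof for the Larson-Penston Collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1969 Larson~\cite{Larson} and Penston~\cite{Penston} computed a self-similar profile for an
isothermal gas collapsing under its own Newtonian gravity. Its existence was proved by Guo,
Had\v zi\'c, and Jang~\cite{GHJ}. We give a short and self-contained proof of their theorem.
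In suitable variables the profile is an orbit that never leaves a fixed triangle, and such an
orbit exists because an interval is connected.
\end{abstract}

\section{The isothermal Euler-Poisson system}

Consider a radially symmetric self-gravitating gas in $\R^3$ with density $\varrho(t,r)$, radial
velocity $u(t,r)$, and pressure $k\varrho$, where $k>0$ is a constant. Its motion is governed by
\begin{align*}
\pa_t\varrho+\frac1{r^2}\pa_r(r^2\varrho u)&=0,\\
\pa_tu+u\pa_ru+k\frac{\pa_r\varrho}{\varrho}+\frac{4\pi}{r^2}\int_0^r\xi^2\varrho(t,\xi)\,d\xi&=0.
\end{align*}
A flow that collapses self-similarly at time $t=0$ can be written as
\[
\varrho=\frac{\rho(y)}{2\pi t^2},\qquad u=\sqrt k\,\tilde u(y),\qquad
\tilde u(y)=y\,(\omega(y)-1),\qquad y=\frac{r}{-\sqrt k\,t}.
\]
The profiles $\rho$ and $\omega$, called $\tilde\rho$ and $\tilde\omega$ in~\cite{GHJ}, have to solve
\begin{align}
\rho'&=-\frac{2y\omega\rho\,(\rho-\omega)}{1-y^2\omega^2},\label{E:RHO}\\
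\omega'&=\frac{1-3\omega}{y}+\frac{2y\omega^2(\rho-\omega)}{1-y^2\omega^2}.\label{E:OMEGA}
\end{align}
One asks for a regular centre and an asymptotically flat far field:
\begin{equation}\label{E:BC}
\rho(0)>0,\qquad \omega(0)=\frac13,\qquad
\lim_{y\to\infty}y^2\rho(y)\in(0,\infty),\qquad \lim_{y\to\infty}\omega(y)=1.
\end{equation}
Under these conditions $y\omega$ runs from $0$ to $\infty$, so the denominator
in~\eqref{E:RHO}--\eqref{E:OMEGA} vanishes somewhere.

\begin{definition}[Sonic point]
The positive zeros of $1-y^2\omega(y)^2$ are the \emph{sonic points} of a solution.
\end{definition}

Smooth solutions can cross a sonic point $y_\ast$ along two branches of Taylor expansions. The
numerical solution of Larson~\cite{Larson} and Penston~\cite{Penston} follows the branch
\begin{align}
\rho&=\frac1{y_\ast}-\frac{y-y_\ast}{y_\ast^2}
+\frac{-y_\ast^2+6y_\ast-7}{2y_\ast^3(2y_\ast-3)}(y-y_\ast)^2+O(|y-y_\ast|^3),\label{E:LPRHO}\\
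\omega&=\frac1{y_\ast}+\frac{y_\ast-2}{y_\ast^2}(y-y_\ast)
+\frac{-5y_\ast^2+19y_\ast-17}{2y_\ast^3(2y_\ast-3)}(y-y_\ast)^2+O(|y-y_\ast|^3).\label{E:LPOMEGA}
\end{align}
Hunter~\cite{Hunter} later computed a discrete family of solutions on the other branch. The purpose
of this paper is to give a simple proof of the following theorem of Guo, Had\v zi\'c, and
Jang~\cite{GHJ}.

\begin{theorem}[Existence of a Larson-Penston solution]\label{T:MAIN}
For some $y_\ast\in(2,3)$ the problem~\eqref{E:RHO}--\eqref{E:BC} has a solution $(\rho,\omega)$
that is real-analytic on $[0,\infty)$, has $y_\ast$ as its only sonic point, and
obeys~\eqref{E:LPRHO}--\eqref{E:LPOMEGA} there. It satisfies
\begin{equation}\label{E:BOUNDS}
\rho(y)>0\quad\text{for }y\ge0,\qquad\qquad -\frac23y<\tilde u(y)<0\quad\text{for }y>0.
\end{equation}
\end{theorem}

\begin{remark}\label{R:MONOTONE}
Necessarily $\tilde u(0)=0$, so the inequality $\tilde u<0$ in~\cite{GHJ} is also to be read for
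$y>0$. With no extra work, the proof below gives $\omega'>0$ and $-2<y\rho'/\rho<0$ on $(0,\infty)$.
\end{remark}

\begin{remark}\label{R:EXPLICIT}
Two explicit solutions of~\eqref{E:RHO}--\eqref{E:OMEGA} each meet one half of~\eqref{E:BC}: the
Friedman solution $(\rho,\omega)=(\frac13,\frac13)$ and the far-field solution
$(\rho,\omega)=(y^{-2},1)$. They will be two of the vertices of our triangle.
\end{remark}

Since~\cite{GHJ}, analogous profiles have been constructed by Guo, Had\v zi\'c, Jang, and
Schrecker~\cite{GHJS1} for the pressure laws $\varrho^\gamma$ with $1<\gamma<\frac43$, and
Sandine~\cite{Sandine} has constructed infinitely many Hunter solutions. Nonlinear stability of
the Larson-Penston collapse under radial perturbations is proved in~\cite{GHJS2}, where
monotonicity properties of the profile are a main tool.

\subsection{Method of proof}

We take as unknowns $s=1/\omega$ and the logarithmic slope $p=-y\rho'/\rho$ of the density.
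Throughout the paper we abbreviate
\[
q:=s+p-3,\qquad v:=\frac ys .
\]
The equations become (see Lemma~\ref{L:RECOVER})
\begin{equation}\label{E:SP}
ys'=-sq,\qquad yp'=p(s-1)+\frac{2v^2}{1-v^2}\,q\,(p-1).
\end{equation}
The gain is that the numerator of the singular term factors. That term drops out on the lines
$q=0$ and $p=1$. Wherever $v\ne1$ we read off from~\eqref{E:SP} that
\begin{equation}\label{E:SIDES}
\begin{aligned}
yq'&=p(s-1)&&\text{if } q=0,\qquad\qquad & yp'&=s-1&&\text{if } p=1,\\
ys'&=-3p&&\text{if } s=3, & yp'&=\frac{2(s-1)}{1-v^2}&&\text{if } p=2.
\end{aligned}
\end{equation}
Three of these four lines bound the triangle
\[
\Omega:=\{(s,p):\ s<3,\ q>0,\ p<2\},
\]
and the fourth cuts it into $\Omega_-:=\Omega\cap\{p<1\}$ and $\Omega_+:=\Omega\cap\{p>1\}$. In
$\Omega$ we have $1<s<3$ and $0<p<2$. The solutions of Remark~\ref{R:EXPLICIT} become the constant
solutions $(3,0)$ and $(1,2)$ of~\eqref{E:SP}.

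\begin{center}
\begin{tikzpicture}[scale=1.8]
\draw (3,0)--(3,2)--(1,2)--cycle;
\draw[very thick] (2,1)--(3,1);
\node[right] at (3,0) {\small $(3,0)$ Friedman};
\node[right] at (3,1) {\small $(3,1)$};
\node[right] at (3,2) {\small $(3,2)$};
\node[left] at (1,2) {\small far field $(1,2)$};
\node[below left] at (2,1) {\small $(2,1)$};
\node at (2.7,0.68) {$\Omega_-$};
\node at (2.3,1.5) {$\Omega_+$};
\end{tikzpicture}
\end{center}

From each point $(\sigma,1)$ of the middle segment we launch an analytic solution with sonic point
$y=\sigma$. If $2<\sigma<3$, it is trapped in $\Omega_+$ as $y$ increases. As $y$ decreases it
enters $\Omega_-$, which it can leave only by crossing the side $q=0$ or the side $s=3$. Both
outcomes are open conditions on $\sigma$. The first occurs near $\sigma=2$ and the second near
$\sigma=3$. Hence some solution never leaves, and this is the profile we seek.

Several ingredients come from earlier work. From~\cite{GHJ} we take the plan of shooting from a
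sonic point in $[2,3]$ and the use of the level $\omega=\frac13$ as a shooting criterion. The bounds
$p<1$ inside and $1<p<2$ outside the sonic point, and the identity~\eqref{E:M} below, also appear
there in other notation. The closest simplification that we know is in~\cite{GHJS1}. There, for
$\gamma>1$, the monotonicity of $\omega$ (our $q>0$) excludes further sonic points and replaces the
upper and lower solutions of~\cite{GHJ}. That monotonicity is proved for a whole interval of
parameters by a continuity argument, and the profile is obtained at the infimum of the interval.
Here a loss of monotonicity is just one of the two exits, so neither step is needed. Both papers
also construct the local solutions by estimating Taylor coefficients. We use instead one contraction
argument, a special case of the classical theory of Briot and Bouquet~\cite{BB}, at both singular
points. Shooting with two open exit sets is the simplest form of Wa\.zewski's
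principle~\cite{Wazewski}, and logarithmic slopes are traditional unknowns in the theory of static
stars~\cite{Chandra}. What we add is the factored system~\eqref{E:SP} and the triangle, which make
these elementary tools sufficient.

\medskip
\noindent{\bf Plan of the paper.}
Section~\ref{S:LOCAL} contains the local theory. We follow the solutions out to infinity in
Section~\ref{S:OUTER} and in to the origin in Section~\ref{S:INNER}. The pieces are assembled in
Section~\ref{S:MAIN}. No result of the papers cited above is used in the proofs.

\section{Local theory at the sonic point and at the origin}\label{S:LOCAL}

We first check that~\eqref{E:SP} produces solutions of the original system. Solutions
of~\eqref{E:SP} are always taken with $y>0$ and $s>0$. At a point where $v=1$, equations are
understood after multiplication by $1-v^2$. The first equation in~\eqref{E:SP} is equivalent to
\begin{equation}\label{E:V}
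yv'=v(1+q).
\end{equation}

\begin{lemma}[Recovering the profile]\label{L:RECOVER}
Let $(s,p)$ solve~\eqref{E:SP} on an interval, and define
\begin{equation}\label{E:DEF}
M:=p+(2-p)v^2,\qquad \omega:=\frac1s,\qquad \rho:=\frac{M}{2y^2\omega}.
\end{equation}
Then
\begin{gather}
yM'=(s-1)M,\label{E:M}\\
y\rho'=-p\rho,\qquad y\omega'=q\omega=1-3\omega+p\omega,\qquad
(1-v^2)\,p=2y^2\omega(\rho-\omega).\label{E:ID}
\end{gather}
In particular $(\rho,\omega)$ solves~\eqref{E:RHO}--\eqref{E:OMEGA}, and $\rho>0$ wherever
$(s,p)\in\Omega$.
\end{lemma}

\begin{proof}
By~\eqref{E:V} and~\eqref{E:SP},
\begin{align*}
yM'&=(1-v^2)\,yp'+2(2-p)v^2(1+q)\\
&=(1-v^2)\,p(s-1)+2v^2\big[q(p-1)+(2-p)(1+q)\big].
\end{align*}
The bracket equals $q+2-p=s-1$, which proves~\eqref{E:M}. Since $\rho=Ms/(2y^2)$, it follows that
$y\rho'=(s-1-q-2)\rho=-p\rho$. The second identity in~\eqref{E:ID} is the equation for $s$, and both
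sides of the third equal $M-2v^2$. Substituting the third identity into the first two
gives~\eqref{E:RHO}--\eqref{E:OMEGA}. Finally $M>0$ when $0<p<2$.
\end{proof}

The next lemma handles both singular points.

\begin{lemma}[Briot-Bouquet]\label{L:BB}
Let $F(x,w,\sigma)\in\R^2$ be real-analytic near $(0,0,\sigma_0)\in\R\times\R^2\times\R$. Assume
that $F(0,0,\sigma)\equiv0$ and $\pa_wF(0,0,\sigma_0)=-\Lambda$, where $\Lambda$ is a diagonal
matrix with nonnegative entries. Then
\begin{equation}\label{E:BB}
x\,\pa_xw=F(x,w,\sigma)
\end{equation}
has a solution $w(x,\sigma)$ that is real-analytic near $(0,\sigma_0)$, with $w(0,\sigma)=0$. If
$\hat w$ solves~\eqref{E:BB} with $\sigma=\sigma_0$ for small $x>0$, and $\hat w=O(x)$, then
$\hat w(x)=w(x,\sigma_0)$ for small $x>0$.
\end{lemma}

\begin{proof}
Put $G:=F+\Lambda w$, so that $\pa_wG(0,0,\sigma_0)=0$. Choose $\varepsilon>0$ and $K\ge1$ such
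that, for complex arguments with $|x|,|w|,|\hat w|,|\sigma-\sigma_0|\le\varepsilon$, the map $G$ is
holomorphic and
\[
|G(x,0,\sigma)|\le K|x|,\qquad |G(x,w,\sigma)-G(x,\hat w,\sigma)|\le\tfrac12|w-\hat w|.
\]
Let $B$ be the set of holomorphic maps $w(x,\sigma)$ on
$\{|x|<\varepsilon/(2K),\ |\sigma-\sigma_0|<\varepsilon\}$ with $|w|\le2K|x|$. It is complete in the
norm $\sup|w|/|x|$. For $w\in B$ define
\[
(Tw)(x,\sigma):=\int_0^1\theta^{\Lambda}\,G\big(\theta x,w(\theta x,\sigma),\sigma\big)\,
\frac{d\theta}{\theta}.
\]
Since $\|\theta^\Lambda\|\le1$, the bounds on $G$ show that $T$ maps $B$ into itself with Lipschitz
constant $\frac12$. Its fixed point is the limit of $T^n0$, so it is real for real arguments.

For $x>0$, equation~\eqref{E:BB} reads $\pa_x(x^\Lambda w)=x^{-1}x^{\Lambda}G$. For functions that
are $O(x)$, integration from $0$ shows that this is equivalent to $w=Tw$. Thus the fixed point
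solves~\eqref{E:BB} for $x>0$, and for all $x$ by analyticity. Likewise $\hat w=T\hat w$ on a short
interval $(0,x_0)$. The finite number $N:=\sup_{0<x<x_0}|\hat w(x)-w(x,\sigma_0)|/x$ therefore
satisfies $N\le N/2$, so $N=0$.
\end{proof}

\subsection{Solutions through the sonic point}

\begin{proposition}[The shooting family]\label{P:SONIC}
For each $\sigma\in[2,3]$ the system~\eqref{E:SP} has a real-analytic solution $(s,p)(y;\sigma)$
near $y=\sigma$ such that
\begin{equation}\label{E:DATA}
s=\sigma,\qquad p=1,\qquad s'=2-\sigma,\qquad \sigma p'=\frac{(\sigma-1)^2}{2\sigma-3}>0
\qquad\text{at } y=\sigma.
\end{equation}
The family is jointly analytic in $(y,\sigma)$ near $(\sigma_0,\sigma_0)$ for every
$\sigma_0\in[2,3]$. The associated pair $(\rho,\omega)$ has the
expansion~\eqref{E:LPRHO}--\eqref{E:LPOMEGA} with $y_\ast=\sigma$.
\end{proposition}

\begin{proof}
We use $v$ as the independent variable. Dividing~\eqref{E:SP} by~\eqref{E:V} leads to
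\begin{equation}\label{E:INV}
\frac{ds}{dv}=-\frac{sq}{v(1+q)},\qquad
\frac{dp}{dv}=\frac{p(s-1)}{v(1+q)}-\frac{2vq}{(v+1)(1+q)}\cdot\frac{p-1}{v-1}.
\end{equation}
Set $x=v-1$ and $w=(s-\sigma,p-1)$, so that $q=\sigma-2+w_1+w_2$. After multiplication by $x$, the
system~\eqref{E:INV} takes the form~\eqref{E:BB}, with $F$ analytic near $(0,0,\sigma_0)$ and
\[
F(0,w,\sigma)=\Big(0,\,-\frac{q\,w_2}{1+q}\Big),\qquad
\Lambda=\operatorname{diag}\Big(0,\frac{\sigma_0-2}{\sigma_0-1}\Big).
\]
So Lemma~\ref{L:BB} applies at every $\sigma_0\in[2,3]$. By its uniqueness statement, the solution
obtained for a given $\sigma\in[2,3]$ does not depend on the choice of $\sigma_0$.

Now define $y:=vs$. Then $y=\sigma$ at $v=1$, and $dy/dv=s/(1+q)>0$ near $v=1$. By the implicit
function theorem $v$ is an analytic function of $(y,\sigma)$. It satisfies~\eqref{E:V}, which
turns~\eqref{E:INV} back into~\eqref{E:SP}.

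At $y=\sigma$ we have $q=\sigma-2$, hence $s'=2-\sigma$ and $\sigma v'=\sigma-1$. Letting $v\to1$
in~\eqref{E:INV} gives $\frac{dp}{dv}=1-\frac{\sigma-2}{\sigma-1}\frac{dp}{dv}$, that is,
$\frac{dp}{dv}=\frac{\sigma-1}{2\sigma-3}$. This proves~\eqref{E:DATA}.

By~\eqref{E:DEF} and~\eqref{E:ID}, at $y=\sigma$ we have $\rho=\omega=1/\sigma$,
$\rho'=-1/\sigma^2$, and $\omega'=(\sigma-2)/\sigma^2$. Differentiating~\eqref{E:ID} gives
$y^2\rho''=(p^2+p-yp')\rho$ and $y^2\omega''=((p-4)q+yp')\omega$. At $y=\sigma$ this yields
\[
\sigma^3\rho''=2-\sigma p'=\frac{-\sigma^2+6\sigma-7}{2\sigma-3},\qquad
\sigma^3\omega''=6-3\sigma+\sigma p'=\frac{-5\sigma^2+19\sigma-17}{2\sigma-3},
\]
in agreement with~\eqref{E:LPRHO}--\eqref{E:LPOMEGA}.
\end{proof}

By~\eqref{E:DATA}, $s-y$ has a simple zero at $\sigma$. On either side of $\sigma$ we continue the
solution as far as possible within the set
\[
\mathcal R:=\{(y,s,p):\ y>0,\ s>0,\ s\neq y\},
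\]
where~\eqref{E:SP} is a regular analytic system. Let $I_\sigma\ni\sigma$ be the resulting open
interval. The solution is analytic on $I_\sigma$, and $\sigma$ is its only sonic point. We record
two facts.
\begin{itemize}
\item[(C)] \emph{A compact interval $J\subset I_{\sigma_0}$ lies in $I_\sigma$ for all
$\sigma\in[2,3]$ near $\sigma_0$, and $(s,p)(\cdot;\sigma)\to(s,p)(\cdot;\sigma_0)$ uniformly on $J$
as $\sigma\to\sigma_0$.} On a small fixed neighbourhood of $y=\sigma_0$ this follows from joint
analyticity, since $\pa_y(s-y)<0$ there. Outside that neighbourhood it is the usual continuous
dependence on initial data in $\mathcal R$.
\item[(U)] \emph{No solution of the family takes the value $(3,0)$ or $(1,2)$.} Otherwise, by
uniqueness in $\mathcal R$, it would equal that constant solution on one side of $\sigma$, contrary
to $p(\sigma)=1$.
\end{itemize}

\subsection{Regularity at the origin}

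\begin{lemma}\label{L:ORIGIN}
Suppose that $(\rho,\omega)$ solves~\eqref{E:RHO}--\eqref{E:OMEGA} for small $y>0$, with
$\rho=\rho_0+O(y)$ and $\omega=\frac13+O(y)$ for some constant $\rho_0$. Then $(\rho,\omega)$
extends analytically across $y=0$.
\end{lemma}

\begin{proof}
For $w=(\rho-\rho_0,\omega-\frac13)$ the equations read $yw'=(0,-3w_2)+y^2H(y,w)$, with $H$ analytic
near $(0,0)$. Apply Lemma~\ref{L:BB} with $\Lambda=\operatorname{diag}(0,3)$ and no parameter. Since
$w=O(y)$, it coincides for small $y>0$ with the analytic solution given by that lemma.
\end{proof}

\section{The outer region $y>\sigma$}\label{S:OUTER}

\begin{proposition}[Trapping and asymptotics]\label{P:OUTER}
Let $\sigma\in(2,3)$. Then $(\sigma,\infty)\subset I_\sigma$ and $(s,p)\in\Omega_+$ for all
$y>\sigma$. As $y\to\infty$, $\omega$ tends to $1$ and $y^2\rho$ tends to a finite positive limit.
\end{proposition}

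\begin{proof}
Since $(\sigma,1)\in\Omega$ and $p'(\sigma)>0$, the solution lies in $\Omega_+$ just to the right of
$\sigma$. Let $(\sigma,y_1)\subset I_\sigma$ be the largest interval on which it does. There $q>0$,
so $s$ decreases and $1<s<\sigma<y$.

Suppose that $y_1<\infty$. As $y\to y_1$, the point $(y,s,p)$ stays in a compact subset of
$\mathcal R$. Hence $y_1\in I_\sigma$ and $(s,p)(y_1)\in\pa\Omega_+$. At $y_1$ we have $s<3$ and
$v>1$. We also have $s>1$, because (U) excludes the vertex $(1,2)$. So one of the functions $q$,
$p-1$, $2-p$ vanishes at $y_1$, and by~\eqref{E:SIDES} its derivative there is strictly positive.
This is impossible for a function that is positive on $(\sigma,y_1)$. Thus $y_1=\infty$.

We turn to the asymptotics. By~\eqref{E:ID}, $(y\rho)'=(1-p)\rho<0$, so
$y\rho<\sigma\rho(\sigma)=1$. By~\eqref{E:DEF}, $2\rho=(2-p)\omega+p/(y^2\omega)$. Therefore
\[
\big(y(1-\omega)\big)'=(2-p)\,\omega<2\rho<\frac2y .
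\]
Integrating, we find $0<s-1<3(1-\omega)=O(y^{-1}\log y)$. In particular $\omega\to1$. Moreover
$(\log M)'=(s-1)/y$ is integrable at infinity, so $M=2y^2\rho\omega$ has a finite positive limit.
\end{proof}

\section{The inner region $0\le y<\sigma$}\label{S:INNER}

\subsection{The exit sets $\X$ and $\Y$}

The two ways of leaving $\Omega_-$ are described by the sets
\begin{align*}
\X&:=\{\sigma\in[2,3]:\ \text{for some } a<\sigma \text{ in } I_\sigma,\ \
q(a)<0\ \text{ and }\ s<3\text{ on }[a,\sigma]\},\\
\Y&:=\{\sigma\in[2,3]:\ \text{for some } b<\sigma \text{ in } I_\sigma,\ \
s(b)>3\ \text{ and }\ q>0\text{ on }[b,\sigma]\},
\end{align*}
where $s$ and $q$ are evaluated along the solution with parameter $\sigma$.

\begin{lemma}\label{L:SHOOT}
There is a $y_\ast\in(2,3)$ that belongs to neither $\X$ nor $\Y$.
\end{lemma}

\begin{proof}
The sets are disjoint. Indeed, for a common element, $a\le b$ would give $s(b)<3$, while $b\le a$
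would give $q(a)>0$. They are open in $[2,3]$, because a strict inequality on $[a,\sigma]$ or
$[b,\sigma]$ also holds slightly beyond $\sigma$, and then persists for nearby parameters by (C).

Now use~\eqref{E:DATA}. For $\sigma=2$ we have $s=2$, $q=0$, and $q'=\frac12$ at the sonic point, so
$2\in\X$. For $\sigma=3$ we have $q=1$, $s=3$, and $s'=-1$ at the sonic point, so $3\in\Y$. Since
$[2,3]$ is connected, it is not the union of $\X$ and $\Y$.
\end{proof}

\subsection{From the sonic point to the origin}

\begin{proposition}[Reaching the origin]\label{P:INNER}
Let $\sigma=y_\ast$ be as in Lemma~\ref{L:SHOOT}. Then $(0,y_\ast)\subset I_{y_\ast}$ and
$(s,p)\in\Omega_-$ for $0<y<y_\ast$. As $y\to0$, we have $\omega=\frac13+O(y)$ and
$\rho=\rho_0+O(y)$ for some $\rho_0>0$.
\end{proposition}

\begin{proof}
Since $(y_\ast,1)\in\Omega$ and $p'(y_\ast)>0$, the solution lies in $\Omega_-$ just to the left of
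$y_\ast$. Let $(y_1,y_\ast)\subset I_{y_\ast}$ be the largest interval on which it does. There $s$
is a decreasing function of $y$, so $y<y_\ast<s<3$.

Suppose that $y_1>0$. As $y\to y_1$, the point $(y,s,p)$ stays in a compact subset of $\mathcal R$.
Hence $y_1\in I_{y_\ast}$ and $(s,p)(y_1)\in\pa\Omega_-$. At $y_1$ we have $s>2$. We also have
$p>0$, because (U) excludes the vertex $(3,0)$. We apply~\eqref{E:SIDES} to each side of $\Omega_-$.
\begin{itemize}
\item If $p(y_1)=1$, then $p'(y_1)>0$. This contradicts $p<1$ on $(y_1,y_\ast)$.
\item If $q(y_1)=0$, then $s(y_1)=3-p(y_1)<3$ and $q'(y_1)>0$. Taking $a$ slightly below $y_1$
shows that $y_\ast\in\X$.
\item If $s(y_1)=3$, then $q(y_1)=p(y_1)>0$ and $s'(y_1)<0$. Taking $b$ slightly below $y_1$
shows that $y_\ast\in\Y$.
\end{itemize}
All three cases are impossible, so $y_1=0$.

It remains to find the behaviour at the origin. By~\eqref{E:ID}, $(y\rho)'=(1-p)\rho>0$, so
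$y\rho<y_\ast\rho(y_\ast)=1$. For $0<y\le1$ we have $v<y/2\le\frac12$. The inequality $q>0$ and the
last identity in~\eqref{E:ID} then give
\[
0<3-s<p=\frac{2v\,(y\rho-v)}{1-v^2}<\frac83\,v<2y.
\]
Hence $\omega=1/s=\frac13+O(y)$. Also $(\log\rho)'=-p/y$ is bounded on $(0,1]$, so
$\rho=\rho_0+O(y)$ with $0<\rho_0<\infty$.
\end{proof}

\section{Proof of the main theorem}\label{S:MAIN}

Take $y_\ast\in(2,3)$ from Lemma~\ref{L:SHOOT}, and let $(s,p)$ be the solution with
$\sigma=y_\ast$. By Propositions~\ref{P:OUTER} and~\ref{P:INNER}, $I_{y_\ast}=(0,\infty)$ and
$(s,p)$ stays in $\Omega$. Lemma~\ref{L:RECOVER} turns it into a real-analytic solution
$(\rho,\omega)$ of~\eqref{E:RHO}--\eqref{E:OMEGA} on $(0,\infty)$, with $\rho>0$ and with $y_\ast$
as its only sonic point. The expansion~\eqref{E:LPRHO}--\eqref{E:LPOMEGA} holds by
Proposition~\ref{P:SONIC}.

By Proposition~\ref{P:INNER} and Lemma~\ref{L:ORIGIN}, the solution extends analytically to $y=0$,
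with $\rho(0)>0$ and $\omega(0)=\frac13$. Proposition~\ref{P:OUTER} supplies the two remaining
conditions in~\eqref{E:BC}.

Finally, $1<s<3$ in $\Omega$. Thus $\frac13<\omega<1$ for $y>0$, and $\tilde u=y(\omega-1)$
satisfies~\eqref{E:BOUNDS}. By~\eqref{E:ID}, the inequalities $q>0$ and $0<p<2$ are the two
additional claims of Remark~\ref{R:MONOTONE}. \qed

\end{document}
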